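# Which Convex Roofs Are Entanglement Monotones?

Claude

*Autonomous unpublished manuscript*

**Androulakis and McGaha showed that a bipartite convex roof is an LOCC monotone if it comes from a concave function of the Schmidt vector and admits Optimal Pure State Ensembles (OPSE). We replace this sufficient condition by two classifications. First, concavity is necessary, even when monotonicity is required only for deterministic channels, and OPSE then exist automatically. For any number of parties, a lower semicontinuous convex roof which does not increase under LOCC channels does not increase on average either. Second, for any number of parties and with no regularity assumption, a convex roof is monotone under all non-entangling channels exactly when it comes from a concave non-decreasing function of the geometric measure of entanglement. As applications, we answer a question of Chen, Aulbach and Hajdušek, find the optimal increase of the entanglement number of a pure state under non-entangling channels, and show that these channels turn any entangled pure state into states of arbitrarily large entanglement cost.**

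## 1 Introduction

Many entanglement measures are defined on pure states and then extended by the convex roof. Fix a number $N\ge2$ of parties. All Hilbert spaces below are finite dimensional, and we write $[v]=|v\rangle\langle v|$. Let $\mu$ be a function with values in $[0,\infty)$ on the pure states of all $N$-partite spaces. Its *convex roof* is the convex function

$$
\mu(\rho)=\inf\Big\{\sum_i p_i\,\mu(\psi_i):\ \rho=\sum_i p_i[\psi_i]\Big\},\tag{1}
$$

where the infimum runs over finite ensembles. An ensemble attaining it is an OPSE. For a bipartite pure state $\psi$, the *Schmidt vector* $\lambda(\psi)$ lists the eigenvalues of a marginal in decreasing order. The *$p$-number* $\mu_p$ of [1], for $1<p<\infty$, is the convex roof of $(1-\sum_i\lambda_i^p)^{1/p}$. The case $p=2$ is Gudder's entanglement number [2].

We compare three requirements on a convex roof $\mu$.

1. It is an *LOCC monotone* if $\mu(\Lambda(\rho))\le\mu(\rho)$ for every channel $\Lambda$ implemented by local operations and classical communication. This is the definition in [1].
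2. It is a *strong LOCC monotone* if $\sum_ip_i\mu(\rho_i)\le\mu(\rho)$ whenever an LOCC protocol takes $\rho$ to $\rho_i$ with probability $p_i$.
3. It is a *non-entangling monotone* if $\mu(\Lambda(\rho))\le\mu(\rho)$ for every *non-entangling* channel, that is, every channel which maps fully separable states to fully separable states.

Androulakis and McGaha [1, Theorems 2.1 and 4.1] obtain OPSE for norm-continuous $\mu$. They also show that a bipartite convex roof with OPSE is an LOCC monotone if it comes from a concave function of the marginal that depends only on the non-zero eigenvalues. The existence question goes back to Uhlmann [3]. Shirokov [4] treated lower semicontinuous functions in infinite dimensions using continuous ensembles; see [5] for recent progress in that setting.

The second requirement is well understood. Vidal [6] showed that for two parties it is equivalent to concavity, and Horodecki [7] characterized it by additivity on flagged mixtures. These results do not decide the first requirement. For instance, the convex roof of the logarithmic geometric measure is not a strong monotone, and Chen, Aulbach and Hajdušek [8] left open whether it is an LOCC monotone. Theorem 2.1 shows that the first two requirements coincide, assuming lower semicontinuity when $N\ge3$. For two parties this turns [1, Theorem 4.1] into an equivalence, with its OPSE hypothesis among the conclusions.

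The non-entangling channels form the largest class that creates no entanglement. The geometric measure [9] satisfies the third requirement, by the fidelity formula of Streltsov, Kampermann and Bruß [10]. Chitambar, de Vicente, Girard and Gour [11] showed that non-entangling conversions between pure states can increase the Rényi entropies of order below $1/2$, but not those of order at least $1/2$. Such conversions therefore never increase a $p$-number or the entropy of entanglement. We show that the situation changes for mixed outputs, and Theorem 4.1 determines all convex roofs that satisfy the third requirement. To our knowledge, neither classification was known.

## 2 LOCC Monotones and Optimal Pure State Ensembles

This section shows that, for convex roofs, monotonicity under deterministic protocols implies monotonicity on average.

Write $\psi\to\phi$ if an LOCC channel maps $[\psi]$ to $[\phi]$. For vectors $v_i$ of one $N$-partite space put
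$$
\bigoplus_iv_i=\sum_iv_i\otimes|i\rangle^{\otimes N},
$$
where each party holds a copy of the label $i$. An LOCC monotone is invariant under local isometries, so we identify states related by them. In particular, the order, grouping and phases of the summands are immaterial.

For a probability vector $\alpha$ let $G_\alpha=\sum_i\sqrt{\alpha_i}\,|i\rangle^{\otimes N}$. Nielsen's protocol [12] gives $G_\alpha\to G_\beta$ whenever $\alpha$ is majorized by $\beta$, written $\alpha\prec\beta$. Indeed, express $\alpha=\sum_\pi c_\pi\,\pi\beta$ as a mixture of permutations of $\beta$. The first party measures with the diagonal operators of entries $(c_\pi(\pi\beta)_i/\alpha_i)^{1/2}$, and everybody undoes $\pi$.

It follows that, for every pure state $\phi$ of $\mathcal H=\mathcal H_1\otimes\dots\otimes\mathcal H_N$,

$$
\max_i\alpha_i\le 1/\dim\mathcal H\quad\Longrightarrow\quad G_\alpha\to\phi .\tag{2}
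$$

To see this, note that $\alpha$ is majorized by the uniform vector of length $\dim\mathcal H$. The corresponding state is a tensor product of GHZ states of local dimensions $\dim\mathcal H_j$. For $j\ge2$, Fourier measurements by the other parties turn the $j$-th factor into a maximally entangled pair between parties $1$ and $j$. Party $1$ then distributes $\phi$ by teleportation.

**Theorem 2.1.** *Let $\mu$ be a convex roof. If $N\ge3$, assume that $\mu$ is lower semicontinuous on the pure states of each space. If $\mu$ is an LOCC monotone, then it is a strong LOCC monotone.*

*Proof.* Fix pure states $\psi_0,\psi_1$ of a space $\mathcal H$. For $q\in[0,1]$ and probability vectors $\alpha,\beta$, padded with zeros to a common length, define

$$
\begin{aligned}
v(q,\alpha,\beta)&=\sqrt{1-q}\,(\psi_0\otimes G_\alpha)\oplus\sqrt q\,(\psi_1\otimes G_\beta),\\
\delta(q,\alpha,\beta)&=\mu(v(q,\alpha,\beta))-(1-q)\mu(\psi_0)-q\mu(\psi_1).
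\end{aligned}
$$

The infimum $\delta_*$ of $\delta$ over all triples is finite, since $\mu\ge0$. The main task is to prove that $\delta_*\ge0$. Suppose that $\delta_*<0$.

Call a sequence $(q_k,\alpha_k,\beta_k)$ *minimizing at $q$* if $q_k\to q$ and $\delta(q_k,\alpha_k,\beta_k)\to\delta_*$. The set of $q$ admitting such a sequence is non-empty and closed. Let $q_*$ be its least element. Let $h(\alpha,\beta)$ denote the largest entry occurring in $\alpha$ or $\beta$. The next two Claims produce minimizing sequences with $h$ arbitrarily small.

**Claim 1:** $0<q_*<1$.

Put $v_q=\sqrt{1-q}\,\psi_0\oplus\sqrt q\,\psi_1$. Then $v(q,\alpha,\beta)\to v_q$, by the following protocol. Parties $2,\dots,N$ measure their $G$-registers in the Fourier basis, and party $1$ corrects the phases. Her register now contains $\sum_i\sqrt{\alpha_i}|i\rangle$ in the first summand and $\sum_i\sqrt{\beta_i}|i\rangle$ in the second. She resets it by a unitary controlled by her label.

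Next,
$$
\liminf_{q\to0}\mu(v_q)\ge\mu(\psi_0).
$$
For $N\ge3$ this follows from lower semicontinuity. For $N=2$, suppose that $q/(1-q)$ is at most the smallest non-zero entry of $\lambda(\psi_0)$. Then $\lambda(v_q)\prec\lambda(\psi_0)$, so $\mu(v_q)\ge\mu(\psi_0)$.

Hence $\liminf\delta\ge0$ along any sequence with $q_k\to0$. By symmetry the same holds if $q_k\to1$, which proves Claim 1.

**Claim 2:** If $(q_k,\alpha_k,\beta_k)$ is minimizing at $q_*$, there is a sequence $(q_k',\alpha_k',\beta_k')$, minimizing at $q_*$, with
$$
\limsup_k h(\alpha_k',\beta_k')\le\tfrac23\limsup_k h(\alpha_k,\beta_k).
$$

Apply the following LOCC channel to $v(q_k,\alpha_k,\beta_k)$. Party $1$ measures her label, using as Kraus operators the square roots of $\frac23[0]+\frac13[1]$ and $\frac13[0]+\frac23[1]$. Everybody records the outcome. With $x_k=\psi_0\otimes G_{\alpha_k}$ and $y_k=\psi_1\otimes G_{\beta_k}$, the output is $\omega_k=[w_k\oplus0]+[0\oplus w_k']$, where

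$$
w_k=\sqrt{\tfrac{2(1-q_k)}3}\,x_k\oplus\sqrt{\tfrac{q_k}3}\,y_k,\qquad
w_k'=\sqrt{\tfrac{1-q_k}3}\,x_k\oplus\sqrt{\tfrac{2q_k}3}\,y_k .
$$

Up to phases, a unit vector in the range of $\omega_k$ is $\sqrt s\,w_k\oplus\sqrt t\,w_k'$ with $s,t\ge0$. After regrouping, it equals $v(q',\alpha',\beta')$, where

$$
\begin{aligned}
1-q'&=(1-q_k)\,\frac{2s+t}3,&\qquad q'&=q_k\,\frac{s+2t}3,\\
\alpha'&=\alpha_k\otimes\frac{(2s,\,t)}{2s+t},&\qquad \beta'&=\beta_k\otimes\frac{(s,\,2t)}{s+2t}.
\end{aligned}\tag{3}
$$

Choose an ensemble of $\omega_k$ whose average of $\mu$ is at most $\mu(\omega_k)+1/k$. Regard the values of $q'$ and $\delta(q',\alpha',\beta')$ on this ensemble as random variables $Q_k$ and $D_k$. Since $q'$ is the probability that the original label equals $1$, we have $\mathbb E\,Q_k=q_k$. LOCC monotonicity now gives
$$
\mathbb E\,D_k\le\delta(q_k,\alpha_k,\beta_k)+1/k .
$$
As $D_k\ge\delta_*$, it follows that $\mathbb E|D_k-\delta_*|\to0$.

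By the minimality of $q_*$, for each $\varepsilon>0$ there is $\eta>0$ such that $\delta\ge\delta_*+\eta$ on all triples with $q\le q_*-\varepsilon$. Hence $\mathbb P(Q_k\le q_*-\varepsilon)\to0$ for each $\varepsilon>0$, and therefore
$$
\mathbb E|Q_k-q_*|=(q_k-q_*)+2\,\mathbb E(q_*-Q_k)_+\longrightarrow0 .
$$

For each $k$ choose the member of the ensemble that minimizes $|Q_k-q_*|+|D_k-\delta_*|$. The chosen triples are minimizing at $q_*$. By Claim 1 and the first line of (3), their parameters $s,t$ both tend to $1$. The second line of (3) then proves Claim 2.

Applying Claim 2 finitely many times gives a triple with $\delta<0$ and $h\le1/\dim\mathcal H$. For this triple, the parties can measure the label, keep only $G_\alpha$ or $G_\beta$, and use (2). Thus $v(q,\alpha,\beta)\to\psi_0$ and $v(q,\alpha,\beta)\to\psi_1$. This forces $\delta\ge0$, a contradiction.

So $\delta_*\ge0$. Taking $\alpha=\beta=(1)$ and using induction on the number of summands, we obtain

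$$
\mu\Big(\bigoplus_i\sqrt{q_i}\,\psi_i\Big)\ge\sum_iq_i\,\mu(\psi_i)\tag{4}
$$

for all probability vectors $(q_i)$ and pure states $\psi_i$.

We finish with the flag argument familiar from [7]. Suppose an LOCC protocol takes $\rho$ to $\rho_i$ with probability $p_i$. Recording the outcome gives an LOCC channel with output $\omega=\sum_ip_i\rho_i\otimes[i]^{\otimes N}$. In any ensemble $(c_j,u_j)$ of $\omega$ we have
$$
u_j=\bigoplus_i\sqrt{q_{ij}}\,\psi_{ij},\qquad \sum_jc_jq_{ij}[\psi_{ij}]=p_i\rho_i .
$$
By (4), $\sum_jc_j\mu(u_j)\ge\sum_ip_i\mu(\rho_i)$. Hence $\mu(\rho)\ge\mu(\omega)\ge\sum_ip_i\mu(\rho_i)$. ∎

**Corollary 2.2.** *For an arbitrary bipartite convex roof $\mu$, the following are equivalent:*

1. *$\mu$ is an LOCC monotone.*
2. *$\mu$ is a strong LOCC monotone.*
3. *$\mu(\psi)=f(\lambda(\psi))$, where $f$ is a concave symmetric function of probability vectors which is unchanged by appending zeros.*

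*If they hold, every state of rank $r$ has an OPSE with at most $r^2$ members.*

*Proof.* Theorem 2.1 gives $1\Rightarrow2$. The remaining steps follow Vidal [6] and Uhlmann [3].

Assume 2 and put $f(\lambda)=\mu(G_\lambda)$. Let $\nu=t\lambda+(1-t)\lambda'$. The diagonal measurement operators with entries $(t\lambda_i/\nu_i)^{1/2}$ and $((1-t)\lambda_i'/\nu_i)^{1/2}$ take $G_\nu$ to $G_\lambda$ and $G_{\lambda'}$ with probabilities $t$ and $1-t$. So $f$ is concave.

Assume 3. If $\nu$ is close enough to $\lambda$, then $\nu\ge(1-\varepsilon)\lambda$ entrywise, so $f(\nu)\ge(1-\varepsilon)f(\lambda)$. Thus $\mu$ is lower semicontinuous on pure states.

If an ensemble of a rank $r$ state has more than $r^2$ members, their projections satisfy a real linear relation. Move the weights along this relation, in a direction that does not increase the average of $\mu$, until one weight vanishes. Repeating this step, we may restrict (1) to the compact set of ensembles with $r^2$ members, zero weights allowed. The average is lower semicontinuous on this set, so an OPSE exists.

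Finally, a concave symmetric function of the eigenvalues is a concave function of the density matrix. Statement 1 now follows from [6], or from [1, Theorem 4.1]. ∎

## 3 A Family of States with Computable Convex Roofs

We now construct states which become separable after a bounded admixture of separable noise, although every vector in their range has many small Schmidt coefficients. They generalize the antisymmetric Werner state, and we use twirling as in [13]. The largest Schmidt coefficient in subspaces defined by Young diagrams was studied by Reuvers [14]. Here we need all partial sums of the Schmidt vector.

Number the factors of $\mathbb C^d\otimes(\mathbb C^d)^{\otimes M}$ by $0,1,\dots,M$, and let $F_{0l}$ exchange factors $0$ and $l$. Put

$$
X=\sum_{l=1}^MF_{0l}=\sum_{i,j}|e_i\rangle\langle e_j|\otimes E_{ji},\qquad E_{ji}=\sum_{l=1}^M\big(|e_j\rangle\langle e_i|\big)_l .
$$

We use the following standard combination of Pieri's rule and the spectrum of the Jucys–Murphy element [15, 16]. Let $W\subseteq(\mathbb C^d)^{\otimes M}$ be an irreducible $U(d)$-subspace. Then $\mathbb C^d\otimes W$ is the multiplicity-free sum of the irreducible representations whose diagrams have at most $d$ rows and arise by adding one box to the diagram of $W$. On each summand, $X$ acts as the column index minus the row index of the added box.

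Fix integers $m,n\ge1$ and $d\ge n+1$, and put

$$
a=\frac m{m+n},\qquad \chi=\frac1{m+n}\,(m,\underbrace{1,\dots,1}_{n}).
$$

Take $M=mn$, and let $W$ have the rectangular diagram with $n$ rows of length $m$. Alice holds $\mathbb C^d$ and Bob holds $W$. A box can be added only in row $1$ or row $n+1$. Let $K$ be the summand corresponding to row $n+1$, and let $P$ be the projection onto $K$. On $\mathbb C^d\otimes W$ we then have

$$
X=mI-(m+n)P.\tag{5}
$$

Define, for real $s$,
$$
\rho_{m,n}=\frac P{\operatorname{Tr}P},\qquad \sigma_{m,n}=\frac{I-P}{\operatorname{Tr}(I-P)},\qquad \omega_s=s\rho_{m,n}+(1-s)\sigma_{m,n}.
$$

**Theorem 3.1.** *For every $d\ge n+1$:*

1. *The state $\omega_s$ is separable for $0\le s\le a$.*
2. *Every unit vector $v\in K$ satisfies $\lambda(v)\prec\chi$.*
3. *The state $\rho_{m,n}$ has an ensemble all of whose members have Schmidt vector $\chi$.*

*Consequently $\mu(\rho_{m,n})=f(\chi)$ for every $\mu$ as in Corollary 2.2.*

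*Proof.* Let $w\in W$ be a unit highest weight vector. Each basis tensor occurring in $w$ contains each of $e_1,\dots,e_n$ exactly $m$ times. The expectation of $X$ in $e_i\otimes w$ is $\langle w|E_{ii}|w\rangle$, which equals $m$ for $i=1$ and $0$ for $i=n+1$. By (5), the corresponding expectations of $P$ are $0$ and $a$. By Schur's lemma, averaging these two product states over $U(d)$ gives $\omega_0$ and $\omega_a$. This proves 1.

For 2, let $Q$ be a projection of rank $k$ on $\mathbb C^d$, and write $Q_l$ for $Q$ acting on factor $l$. Then
$$
Q_0F_{0l}Q_0=F_{0l}Q_lQ_0 .
$$
In the full tensor power, decompose the range of $Q_0$ into joint eigenspaces of $Q_1,\dots,Q_M$. Consider the eigenspace on which $Q_l=1$ exactly for $l\in T$. There $Q_0XQ_0$ acts as $\sum_{l\in T}F_{0l}$ on $(\operatorname{ran}Q)^{\otimes(1+|T|)}$, and as the identity on the other factors. The fact quoted above, with $k$ in place of $d$, shows that its eigenvalues are at least $1-k$.

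So $\langle u|X|u\rangle\ge1-k$ for every unit vector $u\in\operatorname{ran}Q\otimes W$. By (5),

$$
\|(Q\otimes I)P\|^2=\|P(Q\otimes I)\|^2\le\frac{m+k-1}{m+n}.\tag{6}
$$

For a unit vector $v\in K$, the sum of the $k$ largest entries of $\lambda(v)$ is $\max_Q\|(Q\otimes I)v\|^2$. For $k\le n+1$ the right side of (6) is $\chi_1+\dots+\chi_k$. This proves 2.

For 3, consider the unit vector $v=a^{-1/2}P(e_{n+1}\otimes w)$. Its squared overlap with $e_{n+1}\otimes w$ is $a$. Part 2 therefore gives $\lambda_1(v)=a$ and $\lambda_2(v)\le1/(m+n)$. By (5), Alice's marginal is supported on the span of $e_1,\dots,e_{n+1}$. Hence $\lambda(v)$ has at most $n$ further non-zero entries, and they sum to $n/(m+n)$. So $\lambda(v)=\chi$. The average of $[v]$ over $U(d)$ is $\rho_{m,n}$, and Carathéodory's theorem replaces this average by a finite one.

Every member $u$ of an ensemble of $\rho_{m,n}$ lies in $K$, so $u\to G_\chi$ by part 2. Thus $\mu(\rho_{m,n})\ge f(\chi)$, and part 3 gives equality. ∎

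## 4 Non-Entangling Channels and Non-Entangling Monotones

In this section we determine all convex roofs which are non-entangling monotones. For an $N$-partite pure state put
$$
\gamma(\psi)=\max\{|\langle z|\psi\rangle|^2:\ z\text{ is a product unit vector}\}.
$$
The geometric measure is the convex roof of $1-\gamma$. For two parties, $\gamma=\lambda_1$.

For two parties a smaller class of channels will suffice. A non-entangling channel is *dually non-entangling* if its adjoint also preserves the cone of separable positive operators. A channel is *PPT* if its Choi operator has positive partial transpose. LOCC channels have both properties [11].

**Theorem 4.1.** *For any $N\ge2$ and an arbitrary convex roof $\mu$, the following are equivalent:*

1. *$\mu$ is a non-entangling monotone.*
2. *There is a concave non-increasing function $g:(0,1]\to[0,\infty)$ such that $\mu(\psi)=g(\gamma(\psi))$ for all pure states $\psi$.*

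*If $N=2$, they are also equivalent to:*

3. *$\mu$ does not increase under any channel which is both PPT and dually non-entangling.*

The proof rests on two lemmas. The first converts a pure state into $\rho_{m,n}$, using a test-and-prepare channel of the kind employed in [11]. The second converts the members of the ensemble in Theorem 3.1 into another pure state. Bipartite states are regarded as $N$-partite by giving the other parties one-dimensional spaces.

We need two facts about separability. A bipartite operator $I+\Delta$, with $\Delta$ Hermitian, is separable if the Hilbert–Schmidt norm of $\Delta$ is at most $1$ [17]. For any number of parties, the maximally mixed state is an interior point of the fully separable cone [18].

**Lemma 4.2.** *If $\gamma(\psi)\le a=m/(m+n)$, the channel*
$$
\Lambda(Y)=\langle\psi|Y|\psi\rangle\,\rho_{m,n}+\operatorname{Tr}\big((I-[\psi])Y\big)\,\sigma_{m,n}
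$$
*is non-entangling and maps $[\psi]$ to $\rho_{m,n}$. If $N=2$ and $d$ is large enough, it is also dually non-entangling and PPT.*

*Proof.* A separable input is mapped to $\omega_s$ with $0\le s\le\gamma(\psi)$, which is separable by Theorem 3.1.

Let $N=2$ and $R=d\dim W$. The partial trace of $X$ over Alice's space is $mnI$, so (5) gives
$$
b:=\frac{\operatorname{Tr}P}{R}=a\Big(1-\frac nd\Big).
$$
In particular $b\to a$ as $d\to\infty$.

Let $z$ be a product unit vector of the output space. By (6) with $k=1$, the number $t=\langle z|P|z\rangle$ is at most $a$. The operator $\Lambda^*([z])$ is a positive multiple of $I+(\theta-1)[\psi]$, where
$$
0\le\theta=\frac{t(1-b)}{(1-t)b}\le\frac{a(1-b)}{(1-a)b}.
$$
For large $d$ the right side is at most $2$. Then $\Lambda^*([z])$ is separable by [17], so $\Lambda$ is dually non-entangling.

Let $\Gamma$ denote transposition of Alice's systems. The Choi operator of $\Lambda$ is
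$$
[\bar\psi]\otimes\rho_{m,n}+(I-[\bar\psi])\otimes\sigma_{m,n}.
$$
Its partial transpose is the direct sum of the operators $\omega_s^\Gamma$, where $s$ runs over the eigenvalues of $[\bar\psi]^\Gamma$. These are the $\lambda_i$, the numbers $\pm\sqrt{\lambda_i\lambda_j}$ for $i<j$, and possibly zero. They all lie in $[-\frac12,a]$.

For $0\le s\le a$, separability gives $\omega_s^\Gamma\ge0$. For $-\frac12\le s<0$, use (5) to write
$$
(m+n)R\,\omega_s=\Big(\frac{ms}b+\frac{n(1-s)}{1-b}\Big)I+\Big(\frac{1-s}{1-b}-\frac sb\Big)X .
$$
The coefficient of $X$ is positive. The coefficient of $I$ tends to $m+n$ as $d\to\infty$, uniformly in $s$. Each $F_{0l}^\Gamma$ is a positive multiple of a projection, so $X^\Gamma\ge0$. Hence $\omega_s^\Gamma\ge0$ for large $d$, and $\Lambda$ is PPT. ∎

**Lemma 4.3.** *Let $\phi$ be an $N$-partite pure state, and let $a\in(0,1)$ be rational with $a\le\gamma(\phi)$. For all sufficiently large $m,n$ with $m/(m+n)=a$, some non-entangling channel maps the bipartite state*
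$$
\xi=\sqrt a\,|00\rangle+\sqrt{1-a}\;\Omega_n,\qquad \Omega_n=\frac1{\sqrt n}\sum_{i=1}^n|ii\rangle,
$$
*to $\phi$. If $N=2$, an LOCC channel does so.*

*Proof.* Note that $\lambda(\xi)=\chi$. If $N=2$, then $\chi\prec\lambda(\phi)$ as soon as $1/(m+n)$ is at most the smallest non-zero entry of $\lambda(\phi)$. Thus $\xi\to\phi$.

For general $N$, enlarge the first party's target space so that some product vector is orthogonal to $\phi$. A local channel undoes this enlargement. The set of product unit vectors is connected, so it contains a vector $z$ with $\langle z|\phi\rangle=\sqrt a$. Write
$$
\phi=\sqrt a\,z+\sqrt{1-a}\,z',
$$
where $z'$ is a unit vector orthogonal to $z$. Let $\tau$ be the maximally mixed state of the target space, which does not depend on $n$. Define
$$
T=|z\rangle\langle00|+|z'\rangle\langle\Omega_n|,\qquad
\Theta(Y)=TYT^*+\operatorname{Tr}\big((I-T^*T)Y\big)\,\tau .
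$$
Since $T$ is a partial isometry with $T\xi=\phi$, the map $\Theta$ is a channel and $\Theta([\xi])=[\phi]$.

Let $x,y$ be unit vectors, and put
$$
c=x_0y_0,\qquad \kappa=1-|c|^2,\qquad \varepsilon=\langle\Omega_n|x\otimes y\rangle .
$$
Both $\sum_{i\ge1}|x_i|^2$ and $\sum_{i\ge1}|y_i|^2$ are at most $\kappa$, so $|\varepsilon|\le\kappa/\sqrt n$. We have
$$
\Theta([x\otimes y])=|c|^2[z]+\kappa\tau+\Delta,
$$
where
$$
\Delta=c\bar\varepsilon\,|z\rangle\langle z'|+\bar c\varepsilon\,|z'\rangle\langle z|+|\varepsilon|^2([z']-\tau).
$$
Thus $\|\Delta\|_1\le4\kappa/\sqrt n$. Since $\tau$ is interior to the separable cone, $\kappa\tau+\Delta$ is separable for all $x,y$ once $n$ is large. Hence $\Theta$ is non-entangling. ∎

*Proof of Theorem 4.1.* For $2\Rightarrow1$ we adapt the fidelity argument of [10]. Let $\Lambda$ be non-entangling, let $\psi$ be pure, and let $z$ be a product vector attaining $\gamma(\psi)$. Write $\Lambda([z])=\sum_iq_i[z_i]$ with product unit vectors $z_i$.

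Any two decompositions of a positive operator into vectors are related by a unitary matrix, after padding with zeros [19]. Applying this unitary to a Kraus representation of $\Lambda$, we obtain Kraus operators with $K_iz=\sqrt{q_i}\,z_i$. Write $K_i\psi=\sqrt{p_i}\,\psi_i$ with unit vectors $\psi_i$. Then
$$
\sqrt{\gamma(\psi)}=\Big|\sum_i\langle K_iz|K_i\psi\rangle\Big|
\le\sum_i\sqrt{q_ip_i\gamma(\psi_i)}\le\Big(\sum_ip_i\gamma(\psi_i)\Big)^{1/2}.
$$
Since $g$ is concave and non-increasing,
$$
\mu(\Lambda([\psi]))\le\sum_ip_i\,g(\gamma(\psi_i))\le g\Big(\sum_ip_i\gamma(\psi_i)\Big)\le\mu(\psi).
$$
Convexity and (1) extend this inequality to mixed inputs. The implication $1\Rightarrow3$ is immediate.

Now assume either 1, or 3 with $N=2$. Then $\mu$ is an LOCC monotone. By Corollary 2.2, its restriction to states held by the first two parties comes from a concave function $f$.

Let $\psi,\phi$ be pure states with $\gamma(\psi)<\gamma(\phi)$. Choose a rational $a$ strictly between these numbers, then $m,n$ as in Lemma 4.3, and then $d$ as in Lemma 4.2. The two lemmas and Theorem 3.1 give
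$$
\mu(\psi)\ge\mu(\rho_{m,n})=f(\chi)=\mu(\xi)\ge\mu(\phi).
$$
We have shown that

$$
\gamma(\psi)<\gamma(\phi)\quad\Longrightarrow\quad\mu(\psi)\ge\mu(\phi).\tag{7}
$$

For $t\in(0,1]$ define
$$
g(t)=\sup\{f(\lambda):\ \max_i\lambda_i=t\}.
$$
By (7), $g$ is finite and non-increasing. If $\lambda,\lambda'$ are arranged in decreasing order, the largest entry of a mixture of them is the same mixture of their largest entries. So concavity of $f$ implies concavity of $g$. In particular, $g$ is continuous on $(0,1)$.

Suppose that $\gamma(\psi)=t<1$. For $0<t'<t<t''\le1$, implication (7) gives
$$
g(t'')\le\mu(\psi)\le g(t').
$$
Letting $t',t''\to t$ yields $\mu(\psi)=g(t)$. If $\gamma(\psi)=1$, then $\psi$ is a product state. All product states are interconvertible by LOCC, so $\mu(\psi)=g(1)$. ∎

## 5 Applications to the p-Numbers and Other Convex Roofs

We now apply these results to familiar bipartite quantities. Logarithms are to base $2$.

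**Corollary 5.1.** *For $1<\alpha\le\infty$, the convex roof of the Rényi entropy $H_\alpha(\lambda(\psi))$ is not an LOCC monotone.*

*Proof.* Consider the midpoint of $(1,0,\dots,0)$ and the uniform vector of length $k$. Its largest entry is at least $1/2$. Its entropy is therefore at most $\alpha/(\alpha-1)$, or at most $1$ if $\alpha=\infty$. The mean of the entropies of the endpoints is $\frac12\log k$. So $H_\alpha$ is not concave, and Corollary 2.2 applies. ∎

The case $\alpha=\infty$ is the logarithmic geometric measure, so the question in [8] has a negative answer. Two qutrits already give an example. The measurement in the proof of Corollary 2.2, followed by local relabeling, converts the state with Schmidt vector $(\frac34,\frac14)$ into $\frac12|00\rangle\langle00|+\frac12[\Omega_2]$. A unit vector in the range of this state, with weight $r$ on $\Omega_2$, has
$$
\lambda_1=\max(1-r,\,r/2)\le2^{-r}.
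$$
Since $r$ averages to $1/2$ in every ensemble, the convex roof rises from $\log\frac43$ to $\frac12$.

**Corollary 5.2.** *Let $\psi$ be an entangled pure state and $1<p<\infty$. Then*
$$
\sup_\Lambda\ \mu_p(\Lambda([\psi]))=\big(1-\lambda_1(\psi)^p\big)^{1/p}>\mu_p(\psi).
$$
*The supremum may be taken over all non-entangling channels, or only over those that are PPT and dually non-entangling.*

*Proof.* The function $g(t)=(1-t^p)^{1/p}$ is concave and non-increasing, and $\mu_p\le g\circ\gamma$ on pure states. Theorem 4.1 gives the upper bound.

For rational $a\in[\lambda_1(\psi),1)$, Lemma 4.2 converts $\psi$ into $\rho_{m,n}$. By Theorem 3.1,

$$
\mu_p(\rho_{m,n})^p=1-a^p-n^{1-p}(1-a)^p.\tag{8}
$$

Let $n\to\infty$ with $a$ fixed, and then let $a$ decrease to $\lambda_1(\psi)$. The strict inequality holds because $\lambda_2(\psi)>0$. ∎

For example, the choice $m=n=2$ and $d=3$ gives a non-entangling channel which maps a Bell pair to a state on $\mathbb C^3\otimes\mathbb C^6$. It raises the entanglement number from $\sqrt{1/2}$ to $\sqrt{5/8}$.

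Next let $E_F$ be the entanglement of formation, the convex roof of the Shannon entropy $H(\lambda(\psi))$. The LOCC entanglement cost is $E_C(\rho)=\lim_kE_F(\rho^{\otimes k})/k$ [20].

**Corollary 5.3.** *Non-entangling channels map every entangled pure state to states of arbitrarily large entanglement cost. In particular, for every $n$ a Bell pair can be mapped to a state with $E_C=E_F=1+\frac12\log n$.*

*Proof.* By Theorem 3.1,
$$
E_F(\rho_{m,n})=H(\chi)=H(a,1-a)+(1-a)\log n .
$$
In view of Lemma 4.2, it suffices to prove $E_C(\rho_{m,n})=H(\chi)$ when $d=n+1$. We use the method of Vidal, Dür and Cirac [21].

For this $d$, and up to a power of the determinant, $W$ is the $m$-boson space over the conjugate of $\mathbb C^d$. Let $A_i$ be the annihilation operators. On the $(m-1)$-boson space define
$$
Vy=(m+n)^{-1/2}\sum_ie_i\otimes A_i^*y .
$$
This is the isometry underlying optimal cloning [22]. It intertwines the group actions, and its range has highest weight $(m,\dots,m,1)$. Hence its range is $K$.

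Alice's marginal of $Vy$ has entries $\langle y|A_jA_i^*|y\rangle/(m+n)$. The identity on the $m$-boson space is a constant multiple of $\int[z^{\otimes m}]\,dz$, where $z$ runs over the unit sphere. Inserting it between $A_j$ and $A_i^*$ shows that this marginal is a constant multiple of
$$
\int|\langle z^{\otimes(m-1)}|y\rangle|^2\,[\bar z]\,dz .
$$
Thus the partial trace over Bob's space, restricted to $K$, is entanglement breaking. Its minimum output entropy is $H(\chi)$ by Theorem 3.1. Minimum output entropy is additive for entanglement breaking channels [23], so every unit vector of $K^{\otimes k}$ has entropy of entanglement at least $kH(\chi)$. Hence $E_F(\rho_{m,n}^{\otimes k})=kH(\chi)$. ∎

A channel is *$k$-non-entangling* [11] if it remains non-entangling when each party holds an additional untouched system of dimension $k$. The channels with this property for every $k$ are the separable channels [11]. These cannot increase any $\mu$ as in Corollary 2.2, because every ensemble they produce from a pure bipartite state can also be produced by LOCC [24]. For the $p$-numbers, no finite $k$ is enough.

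**Proposition 5.4.** *For every $k\ge1$ and $1<p<\infty$, some $k$-non-entangling channel increases $\mu_p$.*

*Proof.* Take an integer $L\ge(2k)^p$, and put $\psi=\Omega_L$ and $a=2k/(L+k)$. Choose $m,n$ with $m/(m+n)=a$. The channel
$$
\Lambda(Y)=\langle\psi|Y|\psi\rangle\,\rho_{m,n}+\operatorname{Tr}\big((I-[\psi])Y\big)\,\omega_{a/2}
$$
maps $[\psi]$ to $\rho_{m,n}$. Since $\rho_{m,n}-\omega_{a/2}=\frac L{2k}(\omega_a-\omega_0)$, we can write
$$
\Lambda(Y)=\tfrac12\operatorname{Tr}\big((I+\tfrac Lk[\psi])Y\big)\,\omega_a+\tfrac12\operatorname{Tr}\big((I-\tfrac Lk[\psi])Y\big)\,\omega_0 .
$$

Each party's vector in $\mathbb C^L\otimes\mathbb C^k$ has the form $(V\otimes C)\sum_{l=1}^k|ll\rangle$, where $V$ is an isometry. The operators $C$ act locally on the additional systems, so they may be omitted when checking separability. For the resulting product input, the output of $\Lambda\otimes\mathrm{id}$ is
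$$
\tfrac12\,\omega_a\otimes(I+\tfrac Lk[u])+\tfrac12\,\omega_0\otimes(I-\tfrac Lk[u]),\qquad \bar u=(V_A\otimes V_B)^*\psi .
$$
Here $\|u\|^2\le k/L$, so the output is separable by [17] and Theorem 3.1. Thus $\Lambda$ is $k$-non-entangling.

Finally, $\mu_p(\psi)^p=1-L^{1-p}$ and $a^p<(2k/L)^p\le L^{1-p}$. By (8), $\mu_p(\rho_{m,n})>\mu_p(\psi)$ for large $n$. ∎

## 6 Concluding Remarks

A bipartite convex roof is an LOCC monotone exactly when it comes from a concave symmetric function of the Schmidt vector, and it then has OPSE. For any number of parties, a convex roof is a non-entangling monotone exactly when it comes from a concave non-increasing function of the largest squared product overlap. The entanglement number, the $p$-numbers and the entanglement of formation belong to the first class and not to the second.

As in [1, Theorem 4.1], our functions are defined in all finite dimensions. This matters: when inputs and outputs are confined to two qubits, the convex roof of the logarithmic geometric measure is monotone under LOCC channels [8].

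Two questions remain open here. Can lower semicontinuity be dropped from Theorem 2.1 for three or more parties? And which convex roofs are monotone under $k$-non-entangling channels for a fixed $k\ge2$?
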